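\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
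\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cs}{cs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Moduli stabilisation for the heterotic SU(3) system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact solutions of the heterotic $\SU(3)$, or Hull--Strominger, system which have no moduli. Let $M$ be any closed hyperbolic $3$-manifold with $b_1(M)=0$. The product of $M$ with the Poincar\'e homology sphere carries a solution, with $\alpha'>0$ and an instanton on the tangent bundle, which is infinitesimally rigid and isolated when the complex structure, the metric and both connections are all allowed to vary. Infinitely many of these solutions have quantised flux and gauge group $E_8\times E_8$ or $\Spin(32)/\ZZ_2$. With the Chern connection we obtain rigid solutions for $\alpha'<0$, of arbitrarily large radius. In the other direction, we prove that a solution with an instanton on the tangent bundle is never infinitesimally rigid unless its balanced class vanishes. We also identify the moduli space near a solution with irreducible flat gauge field with the complex character variety of $M$.
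\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Supersymmetric compactifications of the heterotic string to four-dimensional Minkowski space are governed by the heterotic $\SU(3)$, or Hull--Strominger, system \cite{Hul86,Str86}. Its unknowns are a complex structure with trivial canonical bundle on a compact $6$-manifold $X$, a Hermitian metric and a gauge field, coupled through a constant $\alpha'\neq0$. Each deformation of a solution gives a massless scalar field in four dimensions, and no such fields are observed. The \emph{moduli problem} asks for solutions with no deformations at all. A Calabi--Yau metric can always be rescaled, and a principal motivation for non-K\"ahler solutions has been the hope that flux removes this freedom along with the others.

So far the answers have been partial. On a Calabi--Yau background the gauge bundle can lift many moduli, but non-perturbative effects are invoked for the rest \cite{AGLO11}. The solutions near a K\"ahler metric \cite{LY05,AGF12,CPY22} come in families parametrised by cohomology classes \cite{GRST22,Wu26}, and the Fu--Yau solutions \cite{FuY08} also have moduli \cite{BTY07}. De L\'azari, Lotay, S\'a Earp and Svanes \cite{LLSS24} proved that the groups $H^{0,1}_{\bar D}(Q)$ and $H^{0,2}_{\bar D}(Q)$, which model deformations and obstructions, are isomorphic. Thus the expected dimension of the moduli space is zero, and they ask what the obstruction map is and whether solutions can be counted. Their example with vanishing groups solves only a modified system, and for their solution on the Iwasawa manifold the groups have dimension $11$. To our knowledge, no isolated solution has been exhibited. In this paper we construct infinitely many, and we give a cohomological obstruction which rules out infinitesimal rigidity on most of the manifolds studied before.

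\subsection{Results}
The system has two standard forms, recalled in \S\ref{ss:system}. In the \emph{instanton version} the connection $\nabla$ on the tangent bundle is a further unknown, required to be Hermitian Yang--Mills. In the \emph{Chern version}, used in \cite{LLSS24}, it is the Chern connection of the metric. We call a solution \emph{rigid} if it is both infinitesimally rigid and isolated (Definition \ref{def:rigid}). Let $\Sigma$ denote the Poincar\'e homology sphere. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $M$ be a closed oriented hyperbolic $3$-manifold with $b_1(M)=0$. Then $X=M\times\Sigma$ has a complex structure with trivial canonical bundle for which the following hold.
\begin{itemize}
\item[(a)] Let $\alpha'>0$, let $K$ be a compact Lie group with Lie algebra $\fk$, and let $\sigma:\pi_1(X)\to K$ be a homomorphism. The instanton version has a solution $s_\sigma$ whose gauge field is flat with holonomy $\sigma$. If $H^1(\pi_1(X),\fk_\sigma)=0$, for instance if $\sigma$ factors through $\pi_1(\Sigma)$, then $s_\sigma$ is rigid.
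\item[(b)] Let $\alpha'<0$ and $N\geq1$. The Chern version has a rigid solution with gauge group $\SU(2N)$, whose metric is $N|\alpha'|$ times a fixed metric. It satisfies $H^{0,1}_{\bar D}(Q)=H^{0,2}_{\bar D}(Q)=0$.
\end{itemize}
\end{theorem}

The solutions in (a) have the physical sign of $\alpha'$ and solve the heterotic equations of motion, by \cite{Iva10}. Physics also requires the flux to be quantised (Definition \ref{def:flux}), and this can be arranged.

\begin{theorem}\label{thm:flux}
Suppose in addition that $M$ has an orientation-reversing isometry, and let $K$ be $E_8\times E_8$ or $\Spin(32)/\ZZ_2$. Then $\sigma$ can be chosen so that $s_\sigma$ is rigid and has quantised flux. This gives rigid solutions with quantised flux on infinitely many pairwise non-homeomorphic manifolds.
\end{theorem}

When $M$ is an integral homology sphere, $X$ has the homology of $S^3\times S^3$. The next result shows that something of this kind is unavoidable.

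\begin{theorem}\label{thm:nogo}
If a solution of the instanton version on any compact $6$-manifold $X$ is infinitesimally rigid, then its balanced class $[\,|\Omega|_\omega\,\omega^2\,]\in H^4(X,\R)$ is zero. In particular, $X$ carries no non-zero closed positive $(1,1)$-current.
\end{theorem}

Thus an infinitesimal modulus survives, whatever the bundles and whatever the size of $\alpha'$, as soon as $X$ contains a divisor or has a non-constant holomorphic map to a K\"ahler manifold. This covers all K\"ahler and Moishezon threefolds, the torus bundles of \cite{FuY08}, the threefolds of \cite{FHP17} and the Iwasawa manifold.

Finally, we determine the local moduli space in a case where the cohomology group in Theorem \ref{thm:main}(a) need not vanish.

\begin{theorem}\label{thm:char}
In Theorem \ref{thm:main}(a), let $K=\SU(r)$ and let $\sigma$ be an irreducible representation of $\pi_1(M)$. There is a neighbourhood $U$ of $[\sigma]$ in the $\SL(r,\C)$ character variety of $M$ and a continuous family of solutions $(s_\tau)_{\tau\in U}$ through $s_\sigma$, such that every solution sufficiently close to $s_\sigma$ is equivalent to some $s_\tau$. Distinct members of the family are not related by any equivalence which is isotopic to the identity on $X$.
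\end{theorem}

\begin{remark}
Theorem \ref{thm:char} bears on the counting question of \cite{LLSS24}. If $M$ is a non-Haken integral homology sphere, its $\SL(2,\C)$ character variety is finite \cite{CuS83}, so each irreducible $\SU(2)$ representation gives an isolated solution. When these representations are non-degenerate, their signed count is twice the Casson invariant of $M$, up to sign \cite{Tau90}. We do not claim that these solutions exhaust the moduli space.
\end{remark}

\begin{remark}
Our theorems concern the differential equations, and not the full string theory. In Theorem \ref{thm:main}(a) the curvature has size $1/\alpha'$ and $\nabla$ is the Bismut connection, so higher order corrections are not small. In (b) the curvature is arbitrarily small compared with $1/|\alpha'|$, but $\alpha'$ has the unphysical sign. It remains open whether there are rigid solutions on simply connected manifolds, or for the Chern version with $\alpha'>0$.
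\end{remark}

\subsection{Icosahedral quotients}
Locally, our solutions are the invariant solutions on $\SL(2,\C)$. These were first considered by Biswas--Mukherjee \cite{BM13} and Andreas--Garcia-Fernandez \cite{AGF14}. The solution with $\alpha'>0$ is due to Fei--Yau \cite{FeY15}, and Otal--Ugarte--Villacampa \cite{OUV17} showed that its Bismut connection is an instanton. The relation of the quotients $\Gamma\backslash\SL(2,\C)$ to hyperbolic geometry, and their deformations and Dolbeault cohomology, are studied in \cite{Raj94,Ghy95,Akh97,FP10}. A rigidity theorem for hyperbolic solutions of a different heterotic system, in dimension three, appears in \cite{MPS26}.

There are two new steps. The first is to divide $\Gamma\backslash\SL(2,\C)$ by the binary icosahedral group, acting on the right. This removes the holomorphic vector fields, and it removes all deformations of the holomorphic structure defined by $\nabla$, with no condition on $\Gamma$. The second concerns the metric. The linearised equations are indefinite, so holomorphic rigidity does not imply that the metric is rigid. We show that one combination $p$ of the unknowns satisfies a closed equation, and that this equation has no non-zero solution (Lemma \ref{lem:liouville}). The search for $p$ was guided by the interpretation of the system as a Hermitian--Einstein condition on an extension bundle \cite{OLS17,GFGM23}.

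\subsection{The system and its moduli}\label{ss:system}
Let $X$ be a compact connected $6$-manifold. The data are:
\begin{itemize}
\item an $\SU(3)$-structure, given by a Hermitian form $\omega$ and a nowhere vanishing $(3,0)$-form $\Omega$ which determines the almost complex structure;
\item a connection $A$, with curvature $F$, on a principal bundle with compact structure group $K$;
\item a connection $\nabla$ on $T^{1,0}X$, with curvature $R$.
\end{itemize}
We write $\tr$ for the matrix trace on $\mathfrak{u}(r)$, and for a fixed negative definite invariant form on a general $\fk$. The equations are
\begin{gather}
d\Omega=0,\qquad d(|\Omega|_\omega\,\omega^2)=0,\label{eq:bal}\\
F^{0,2}=0,\qquad F\wedge\omega^2=0,\label{eq:hym}\\
i\del\delbar\omega=\alpha'(\tr R\wedge R-\tr F\wedge F).\label{eq:anomaly}
\end{gather}
Conventions for $\alpha'$ and for the trace vary. Ours are those of \cite{CPY22}, in which the physical sign is $\alpha'>0$. The equations are preserved by $(\omega,\alpha')\mapsto(t\omega,t\alpha')$ for $t>0$.

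In the Chern version, $\nabla$ is the Chern connection of $\omega$. In the instanton version, $\nabla$ is an $\SU(3)$-connection on a fixed Hermitian bundle smoothly isomorphic to $T^{1,0}X$, and $R$ is also required to satisfy \eqref{eq:hym}. As in \cite{GRT17}, it has its own gauge group. Freeing $\nabla$ in this way can only add moduli.

\begin{definition}\label{def:rigid}
Two solutions with the same $\alpha'$ are \emph{equivalent} if they differ by a diffeomorphism, gauge transformations and multiplication of $\Omega$ by a non-zero constant. A solution is \emph{isolated} if it is equivalent to every solution in some $C^\infty$-neighbourhood of it. It is \emph{infinitesimally rigid} if every solution of the linearised system is induced by a vector field, infinitesimal gauge transformations and a constant multiple of $\Omega$.
\end{definition}

The constant multiplying $\Omega$ contains the constant mode of the dilaton, which the equations never fix. Our manifolds have $b_2=0$, so they have no $B$-field moduli either.

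\section{The linearised system}

In this section we linearise the equations with the holomorphic data held fixed. We obtain a self-adjoint elliptic operator and use it to prove Theorem \ref{thm:nogo}. Up to gauge fixing, this is the operator introduced in \cite{GRST22}, where the Fredholm alternative for it is established. We include the short derivation since we need its exact form.

\subsection{Preliminaries}

\begin{notation}\label{not:lin}
Fix a solution of the instanton version. Put $\Theta=|\Omega|_\omega\omega^2$. Regard $\AA=(\nabla,A)$ as one connection, with curvature $\FF$ and adjoint bundle $\fa$. Give $\fa$ the non-degenerate pairing $\langle\cdot,\cdot\rangle=\alpha'(\tr\oplus-\tr)$, extended complex bilinearly, so that \eqref{eq:anomaly} reads $i\del\delbar\omega=\langle\FF\wedge\FF\rangle$. On $\fa$-valued forms, $\del$ and $\delbar$ are the components of $d_\AA$.

We also allow a solution of the Chern version with $R=0$. In that case we put $\AA=A$ and $\langle\cdot,\cdot\rangle=-\alpha'\tr$. The term $\tr R\wedge R$ then vanishes to first order in any deformation.
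\end{notation}

For a real $(1,1)$-form $\eta$ with trace $\Lambda\eta$, the variation of $\Theta$ in the direction $\dot\omega=\eta$ is
\[
S\eta=|\Omega|_\omega\big(2\eta\wedge\omega-\tfrac12(\Lambda\eta)\,\omega^2\big).
\]
The expression $\eta'\wedge S\eta$ is symmetric in $\eta$ and $\eta'$. If $|\eta|^2$ is the sum of the squares of the eigenvalues of $\eta$, then
\begin{equation}\label{eq:S}
\eta\wedge S\eta=|\Omega|_\omega\big((\Lambda\eta)^2-2|\eta|^2\big)\frac{\omega^3}{6},\qquad \omega\wedge S\eta=\tfrac12\,\eta\wedge\Theta.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $u$ be a section of $i\fa$. The variation $\dot\Omega=0$, $\dot\omega=\eta$, $\dot\AA=\frac12(\del u-\delbar u)$ solves the linearised system if and only if
\begin{align}
i\del\delbar\big(\eta-2\langle u,i\FF\rangle\big)&=0,\label{eq:lin1}\\
dS\eta&=0,\label{eq:lin2}\\
\delbar\del u\wedge\Theta+\FF\wedge S\eta&=0.\label{eq:lin3}
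\end{align}
\end{lemma}

\begin{proof}
The variation of $\FF$ is $\delbar\del u-\frac12[\FF,u]$, which has type $(1,1)$. The commutator contributes to neither $\FF\wedge\Theta$ nor $\langle\FF\wedge\FF\rangle$. Since $d_\AA\FF=0$, the variation of the latter is $2\delbar\del\langle u,\FF\rangle=2i\del\delbar\langle u,i\FF\rangle$.
\end{proof}

\subsection{Ellipticity}
For a closed real $2$-form $\beta$ and a section $u$ of $i\fa$, put
\[
\eta(\beta,u)=\beta^{1,1}+2\langle u,i\FF\rangle.
\]
This always solves \eqref{eq:lin1}. Writing $\eta=\eta(\beta,u)$ and $\eta'=\eta(\beta',u')$, define
\begin{equation}\label{eq:B}
\begin{aligned}
\cB\big((\beta,u),(\beta',u')\big)&=\int_X\eta'\wedge S\eta+2\int_X\langle u',i\delbar\del u\rangle\wedge\Theta\\
&=\int_X\beta'\wedge S\eta+2\int_X\langle u',\,i\delbar\del u\wedge\Theta+i\FF\wedge S\eta\rangle.
\end{aligned}
\end{equation}
The first line is symmetric, by integration by parts, because $d\Theta=0$ and $\FF\wedge\Theta=0$. By the second line, \eqref{eq:lin2} and \eqref{eq:lin3} hold exactly when $(\beta,u)$ is $\cB$-orthogonal to all pairs $(d\chi',u')$.

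\begin{definition}
Let $\cP$ be the differential operator on pairs $(\chi,u)$, with $\chi$ a real $1$-form, which represents the symmetric form
\[
\cB\big((d\chi,u),(d\chi',u')\big)-(d^*\chi,d^*\chi')_{L^2}
\]
with respect to the positive definite $L^2$ inner product.
\end{definition}

\begin{prop}\label{prop:elliptic}
The operator $\cP$ is elliptic and formally self-adjoint. A pair $(\chi,u)$ lies in its kernel if and only if $d^*\chi=0$ and $(\eta(d\chi,u),u)$ solves \eqref{eq:lin1}--\eqref{eq:lin3}.
\end{prop}

\begin{proof}
The second order part of $\cP$ is block diagonal. On $u$ it is a Laplacian composed with the invertible endomorphism defined by $\langle\cdot,\cdot\rangle$. To treat $\chi$, let $\zeta\neq0$ be a real covector, and take a unitary coframe whose first element is proportional to $\zeta^{1,0}$. The Hermitian matrix of $\eta=(\zeta\wedge\chi)^{1,1}$ vanishes outside its first row and column, so
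\[
(\Lambda\eta)^2-2|\eta|^2=-\eta_{11}^2-4|\eta_{12}|^2-4|\eta_{13}|^2.
\]
This is negative unless $\chi$ is a multiple of $\zeta$, and in that case the term involving $d^*$ is negative for $\chi\neq0$. By \eqref{eq:S}, the symbol on $\chi$ is definite.

If $\cP(\chi,u)=0$, testing against $(df,0)$ gives $d^*dd^*\chi=0$, and so $d^*\chi=0$. The rest follows from \eqref{eq:B}.
\end{proof}

\subsection{The obstruction to rigidity}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose that the solution is infinitesimally rigid. We claim that every solution $(\eta,u)$ of \eqref{eq:lin1}--\eqref{eq:lin3} satisfies
\begin{equation}\label{eq:trivial}
S\eta\ \text{ is exact},\qquad \int_X\eta\wedge\Theta=0.
\end{equation}
Indeed, by Lemma \ref{lem:lin} and infinitesimal rigidity, $\eta=\cL_v\omega$ for a vector field $v$ with $\cL_v\Omega=c\,\Omega$, where $c$ is constant. The integral of $i\Omega\wedge\bar\Omega$ is invariant under diffeomorphisms, so $\mathrm{Re}\,c=0$. Hence $v$ preserves the complex structure and $i\Omega\wedge\bar\Omega$, and $S\eta=\cL_v\Theta=d\iota_v\Theta$. By \eqref{eq:S}, the form $\frac32\eta\wedge\Theta=\cL_v(\omega\wedge\Theta)$ is also exact. This proves the claim.

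Let $\beta$ be any closed real $2$-form. If $(\chi_0,u_0)\in\ker\cP$, then \eqref{eq:B} and \eqref{eq:trivial} give
\[
\cB\big((d\chi_0,u_0),(\beta,0)\big)=\int_X\beta\wedge S\eta(d\chi_0,u_0)=0.
\]
By the Fredholm alternative for $\cP$, there is therefore a smooth pair $(\chi,u)$ such that
\[
\cB\big((\beta+d\chi,u),(d\chi',u')\big)=(d^*\chi,d^*\chi')_{L^2}\qquad\text{for all }(\chi',u').
\]
Taking $(\chi',u')=(df,0)$ shows that $d^*\chi=0$. Thus $\eta=\eta(\beta+d\chi,u)$ and $u$ solve \eqref{eq:lin1}--\eqref{eq:lin3}. Using \eqref{eq:trivial} again, and $\FF\wedge\Theta=0$, we find
\[
0=\int_X\eta\wedge\Theta=\int_X\beta\wedge\Theta.
\]
Since $\beta$ was arbitrary, $\Theta$ is exact by Poincar\'e duality. Finally, a non-zero closed positive $(1,1)$-current pairs positively with $\Theta$, but pairs to zero with every exact form.
\end{proof}

\section{Icosahedral quotients of \texorpdfstring{$\SL(2,\C)$}{SL(2,C)}}

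We now define the manifolds and solutions of Theorem \ref{thm:main}, and compute the Dolbeault cohomology groups that we shall need. From here on $M$ is a closed oriented hyperbolic $3$-manifold with $b_1(M)=0$.

\subsection{The solutions}

\begin{definition}
Let $G=\SL(2,\C)$. Lift the holonomy of $M$ to $G$ \cite{CuS83}, so that $M=\Gamma\backslash G/\SU(2)$ with $\Gamma\cong\pi_1(M)$ torsion-free. Let $\Phi\subset\SU(2)$ be the binary icosahedral group, of order $120$, and put
\[
Y=\Gamma\backslash G,\qquad X=Y/\Phi.
\]
\end{definition}

The principal $\SU(2)$-bundle $Y\to M$ is trivial, since $\dim M=3$. Hence $X$ is a compact complex threefold diffeomorphic to $M\times\Sigma$, and $\pi_1(X)=\Gamma\times\Phi$.

\begin{notation}\label{not:frame}
Repeated indices are summed. Let $e_1,e_2,e_3$ be a basis of $\mathfrak{su}(2)$ with $[e_a,e_b]=\eps_{abc}e_c$ and $\tr(e_ae_b)=-\frac12\delta_{ab}$.
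\begin{itemize}
\item Let $Z_a$ be the corresponding left-invariant holomorphic vector fields, with dual forms $\theta^a$. Thus $[Z_a,Z_b]=\eps_{abc}Z_c$ and $[Z_a,\bar Z_b]=0$. On $L^2(Y)$ we have $Z_a^*=-\bar Z_a$.
\item Put $\nu_a=\frac12\eps_{abc}\theta^b\wedge\theta^c=-d\theta^a$, and
\[
\Omega=\theta^1\wedge\theta^2\wedge\theta^3,\qquad\omega=i\theta^a\wedge\bar\theta^a.
\]
We normalise the norm of $3$-forms so that $|\Omega|_\omega=1$.
\item Put $\Delta=Z_a\bar Z_a$, $C=Z_aZ_a$ and $\bar C=\bar Z_a\bar Z_a$. The operator $\Delta$ is elliptic and self-adjoint. The Casimir operators $C$ and $\bar C$ commute with every $Z_a$ and $\bar Z_a$, and $C^*=\bar C$.
\end{itemize}
\end{notation}

Right translation by $\Phi$ rotates the $\theta^a$ through the icosahedral subgroup of $\mathrm{SO}(3)$, so $\Omega$ and $\omega$ descend to $X$. We have $\del\omega=-i\nu_a\wedge\bar\theta^a$, and
\begin{equation}\label{eq:omega}
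\omega^2=2\nu_a\wedge\bar\nu_a,\qquad d\omega^2=0,\qquad i\del\delbar\omega=\tfrac12\omega^2.
\end{equation}
The Chern connection of $\omega$ is flat, because the frame $Z_a$ is holomorphic and unitary.

\begin{definition}
Let $\rho$ be a unitary representation of $\SU(2)$ and put $\rho_a=d\rho(e_a)$. Let $W_\rho\to X$ be the bundle whose sections are the maps $v$ on $Y$ with $v(y\phi)=\rho(\phi)^{-1}v(y)$ for $\phi\in\Phi$, with the unitary connection
\begin{equation}\label{eq:conn}
d+(\theta^a+\bar\theta^a)\rho_a.
\end{equation}
We write $W_s$ when $\rho$ is irreducible of spin $s$, that is, of dimension $2s+1$. In that case $\rho_a\rho_a=-s(s+1)$.
\end{definition}

The curvature of \eqref{eq:conn} is
\begin{equation}\label{eq:curv}
f_c\,\rho_c,\qquad\text{where}\quad f_c=\eps_{abc}\,\theta^a\wedge\bar\theta^b,\quad f_c\wedge\omega^2=0,\quad f_c\wedge f_c=-\omega^2.
\end{equation}
So \eqref{eq:conn} is an instanton, and it makes $W_\rho$ a holomorphic bundle. The frame $Z_a$ identifies $W_1$ with $T^{1,0}X$ as a smooth Hermitian bundle, although not holomorphically.

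\begin{prop}\label{prop:solutions}
Together with $(\Omega,\omega)$, the following data solve the system.
\begin{itemize}
\item[(a)] In the instanton version: $\alpha'=\frac14$, the connection $\nabla$ of $W_1$, and any flat connection $A$.
\item[(b)] In the Chern version: $\alpha'=-\frac1N$ and the connection $A$ of $W_{1/2}^{\oplus N}$.
\end{itemize}
In both cases $\FF=f_c\rho_c$ with $\langle\rho_a,\rho_b\rangle=-\frac12\delta_{ab}$, where $\rho$ is the representation used.
\end{prop}

\begin{proof}
We have $\tr(\rho_a\rho_b)=-2\delta_{ab}$ in (a) and $\tr(\rho_a\rho_b)=-\frac N2\delta_{ab}$ in (b), which gives the last assertion. By \eqref{eq:omega} and \eqref{eq:curv}, $\langle\FF\wedge\FF\rangle=\frac12\omega^2=i\del\delbar\omega$, and the other equations hold.
\end{proof}

Rescaling $\omega$ gives the solutions of Theorem \ref{thm:main}. It is enough to prove their rigidity for the above values of $\alpha'$.

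\subsection{Dolbeault cohomology}
For a unitary representation $\sigma$ of $\Gamma$ or of $\Gamma\times\Phi$, let $E_\sigma$ denote the associated flat bundle. The Dolbeault groups of $X$ are the $\Phi$-invariant parts of those of $Y$.

Extend $\rho$ to an antiholomorphic representation $\hat\rho$ of $G$. Then $v\mapsto\hat\rho(g)v(g)$ identifies $W_\rho$ with the flat holomorphic bundle with holonomy $\hat\rho|_\Gamma$. Consequently the formula $(g\cdot v)(y)=\hat\rho(g)v(yg)$ defines an action of $G$ on $W_\rho\otimes E_\sigma\to Y$ by holomorphic bundle automorphisms, extending the action of $\Phi$ on $W_\rho$. The next argument is a form of Wigner's lemma \cite{BW00}; compare \cite{Raj94,Akh97}.

\begin{prop}\label{prop:spin}
For every unitary representation $\sigma$ of $\Gamma$ and every $q$, the $G$-module $H^q(Y,W_s\otimes E_\sigma)$ is a sum of copies of the holomorphic representation of spin $s$.
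\end{prop}

\begin{proof}
Write $(0,q)$-forms in the frame $\bar\theta^a$, and let $\iota_a$ denote contraction with $\bar Z_a$. The antiholomorphic generators of $G$ act by $\delbar\iota_a+\iota_a\delbar$, which is zero in cohomology. So the action on cohomology is holomorphic. Its generators are the operators $Z_a$, acting on coefficients, and it suffices to show that $C$ acts as $-s(s+1)$.

Put $B_a=\bar Z_a+\rho_a$ and $B_a'=\bar Z_a-\rho_a$, so that $[B_b,B_a']=\eps_{bac}B'_c$. We have $\delbar=\bar\theta^b\wedge B_b+d_0$, where $d_0$ differentiates only the $\bar\theta^a$, and $d_0\iota_c+\iota_cd_0=-\eps_{bac}\bar\theta^b\wedge\iota_a$. For $h=B_a'\iota_a$ this gives
\[
\delbar h+h\delbar=B'_aB_a+[B_b,B_a']\,\bar\theta^b\wedge\iota_a-\eps_{bac}B_c'\,\bar\theta^b\wedge\iota_a=\bar C+s(s+1).
\]
Hence $\bar C$ acts on cohomology as $-s(s+1)$. Both $C$ and $\bar C$ commute with $\delbar$ and $\delbar^*$, so they preserve the harmonic forms, on which they are adjoint to each other. Thus $C$ also acts as $-s(s+1)$.
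\end{proof}

\begin{corollary}\label{cor:vanish}
The following hold on $X$.
\begin{itemize}
\item[(1)] $H^q(W_1)=H^q(W_2)=0$ for all $q$.
\item[(2)] If $\sigma$ is a unitary representation of $\Gamma$, then $H^q(\Omega^p_X\otimes E_\sigma)=0$ for $p=1,2$ and all $q$. In particular $H^q(T^{1,0}X)=0$.
\item[(3)] If $\sigma$ is a unitary representation of $\Gamma\times\Phi$ with $H^1(\Gamma\times\Phi,\sigma)=0$, then $H^1(E_\sigma)=0$. In particular $H^1(\cO)=H^2(\cO)=0$.
\item[(4)] Every real $(1,1)$-form $\eta$ with $\del\delbar\eta=0$ equals $(d\chi)^{1,1}$ for a co-closed real $1$-form $\chi$. Every closed real $(2,2)$-form lies in the image of $i\del\delbar$.
\end{itemize}
\end{corollary}

\begin{proof}
The icosahedral group acts irreducibly in spins $1$ and $2$, so it has no invariant vectors there. With Proposition \ref{prop:spin}, this gives (1). For (2), the frames $\theta^a$ and $\nu_a$ give $H^q(Y,\Omega^p_Y\otimes E_\sigma)=H^q(Y,E_\sigma)\otimes\C^3$. The group $\Phi$ acts trivially on the first factor, by the case $s=0$ of the proposition, and has no invariants in the second. Also $T^{1,0}X\cong\Omega^2_X$.

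For (3), let $\gamma$ be a $\Phi$-invariant $\delbar$-closed $(0,1)$-form on $Y$ with values in $E_\sigma$. By the case $s=0$, we have $Z_a\gamma=\delbar g_a$ for some sections $g_a$. Then $d(\gamma+g_a\theta^a)$ has type $(2,0)$, so it equals $c_a\nu_a$ with $c_a$ holomorphic. A holomorphic section $c$ is parallel, since $\sum\|Z_ac\|^2=\sum\|\bar Z_ac\|^2$. Therefore $\gamma+(g_a+c_a)\theta^a$ is closed. Averaging over $\Phi$, we see that $\gamma$ is the $(0,1)$-part of a closed $E_\sigma$-valued form on $X$. That form is exact by hypothesis, so $\gamma$ is $\delbar$-exact. For trivial $\sigma$ we use $b_1(M)=0$, and then Serre duality for $H^2(\cO)$.

For (4), we have $\del\eta=\delbar\beta$ for a $(2,0)$-form $\beta$, by (2). The form $\del\beta$ is holomorphic, so it is a constant multiple of $\Omega$, and it vanishes because $\int_X\del\beta\wedge\bar\Omega=0$. The conjugate of $H^2(\cO)=0$ gives $\beta=\del\xi$. Then $\del(\eta+\delbar\xi)=0$, and the conjugate of $H^1(\Omega_X^1)=0$ gives $\eta=\del\zeta-\delbar\xi$. We take $\chi$ to be the real part of $\zeta-\xi$, made co-closed by adding an exact form. Thus the Aeppli group $H^{1,1}_A(X)$ is zero, and so is its dual, the Bott--Chern group $H^{2,2}_{BC}(X)$ \cite{Sch07}.
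\end{proof}

\begin{corollary}\label{cor:ad}
Under the hypotheses for rigidity in Theorem \ref{thm:main}, we have $H^1(X,\fa_\C)=0$. In case (b) we also have $H^{0,1}_{\bar D}(Q)=H^{0,2}_{\bar D}(Q)=0$.
\end{corollary}

\begin{proof}
In case (a), $\fa_\C$ is the sum of $\End_0W_1=W_1\oplus W_2$ and the flat bundle associated with $\fk_\sigma\otimes\C$, so Corollary \ref{cor:vanish} applies. Note that if $\sigma$ factors through $\Phi$, then $H^1(\Gamma\times\Phi,\fk_\sigma)=H^1(\Gamma,\R)\otimes\fk^\Phi=0$. In case (b), $\fa_\C$ is a sum of copies of $\cO$ and $W_1$, so it has no cohomology in degrees $1$ and $2$. The operator $\bar D$ of \cite{LLSS24} is upper triangular, and its diagonal entries are the Dolbeault operators of $\Omega^1_X$, $\fa_\C$ and $T^{1,0}X$. The last assertion follows from the long exact sequences.
\end{proof}

\section{Infinitesimal rigidity}

We have seen that the holomorphic data do not deform. In this section we show that the metrics do not deform either, by computing the kernel of $\cP$.

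\subsection{A vanishing lemma}
We call $p:Y\to\C^3$ \emph{equivariant} if $p(y\phi)=\Ad(\phi)^{-1}p(y)$ for all $\phi\in\Phi$. An equivariant constant is zero. We use the notation of vector calculus:
\[
Z\cdot p=Z_ap_a,\qquad(Z\times p)_a=\eps_{abc}Z_bp_c,\qquad Zf=(Z_af)_a,
\]
and likewise for $\bar Z$. Let $j_ap=e_a\times p$. The matrices $j_a$ are real and skew, with $[j_a,j_b]=\eps_{abc}j_c$ and $j_aj_a=-2$, and $Z\times p=j_aZ_ap$. The commutation relations give
\begin{equation}\label{eq:vector}
\bar Z\cdot(\bar Z\times p-p)=0,\qquad \bar Z\times(\bar Z\times p-p)=\bar Z(\bar Z\cdot p)-\bar Cp.
\end{equation}

\begin{lemma}\label{lem:liouville}
If $p$ is equivariant and $\Delta p+Z\times p=0$, then $p=0$.
\end{lemma}

\begin{proof}
Write $x=j_aZ_a$ and $\bar x=j_a\bar Z_a$, so that $x^*=\bar x$. Put $B_a=\bar Z_a+j_a$ and $L=\Delta+x=Z_aB_a$. The Casimir operator $B_aB_a=\bar C+2\bar x-2$ commutes with each $B_a$ and each $Z_a$. Hence $\bar x$ commutes with $L$, and preserves the finite-dimensional space $\mathcal{N}$ of equivariant solutions. For $p,q\in\mathcal{N}$,
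\[
(\bar xp,q)=(p,xq)=-(p,\Delta q),
\]
which is a Hermitian form. So if $\mathcal{N}\neq0$, there is $p\in\mathcal{N}$ with $\|p\|=1$ and $\bar xp=\lambda p$, where $\lambda$ is real and
\begin{equation}\label{eq:lambda}
\lambda=(\bar xp,p)=(xp,p)=-(\Delta p,p).
\end{equation}

Suppose first that $\lambda=1$. Then the form $p_a\bar\theta^a$ on $X$ is $\delbar$-closed, so $p=\bar Zf$ for a function $f$, by Corollary \ref{cor:vanish}(3). Since $B_a\bar Zf=\bar Z(\bar Z_af)$, we get $0=Lp=\bar Z(\Delta f)$. Thus $\Delta f$ is constant, so $f$ is constant and $p=0$, a contradiction.

Suppose now that $\lambda\neq1$. By \eqref{eq:vector}, we have $\bar Z\cdot p=0$ and $\bar Cp=-\lambda(\lambda-1)p$. Since $C^*=\bar C$, also $(Cp,p)=-\lambda(\lambda-1)$. The operators $V_a=Z_a+\bar Z_a$ are skew-adjoint, and \eqref{eq:lambda} gives
\begin{gather*}
\sum_a\|V_ap\|^2=-\big((C+\bar C+2\Delta)p,p\big)=2\lambda^2,\\
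\sum_a(V_ap,j_ap)=-\big((x+\bar x)p,p\big)=-2\lambda,\qquad\sum_a\|j_ap\|^2=2.
\end{gather*}
It follows that $\sum_a\|V_ap+\lambda j_ap\|^2=2\lambda^2-4\lambda^2+2\lambda^2=0$, so $V_ap=-\lambda j_ap$. Applying $[V_a,V_b]=\eps_{abc}V_c$ to $p$ gives $\lambda^2j_cp=\lambda j_cp$ for all $c$, and hence $\lambda=0$. By \eqref{eq:lambda}, $p$ is constant, so $p=0$, again a contradiction.
\end{proof}

\subsection{The kernel of \texorpdfstring{$\cP$}{P}}
Let $\fz$ be the space of parallel sections of $i\fa$. By Corollary \ref{cor:vanish}(1), these sections lie in the summand of $\fa$ belonging to $K$, and $\langle z,\FF\rangle=0$ for $z\in\fz$.

\begin{prop}\label{prop:kernel}
For each solution in Proposition \ref{prop:solutions}, $\ker\cP=\{(0,u):u\in\fz\}$.
\end{prop}

\begin{proof}
One inclusion is clear. Let $(\chi,u)\in\ker\cP$ and put $\eta=\eta(d\chi,u)$. Split $\fa=\fa_0\oplus\fa_1$, where $\fa_0$ is spanned by the $\rho_c$ and $\fa_1$ is its orthogonal complement. The splitting is parallel, and $\FF$ takes values in $\fa_0$. Write $u=u_0+u_1$ accordingly. The $\fa_1$-component of \eqref{eq:lin3} is $\delbar\del u_1\wedge\Theta=0$, so integration by parts shows that $u_1$ is parallel.

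Now write
\[
\chi=-i\xi_a\theta^a+i\bar\xi_a\bar\theta^a,\qquad u_0=-w_c\rho_c,
\]
where $\xi$ and $w$ are equivariant and $\bar w=-w$. The condition $d^*\chi=0$ says that $\bar Z\cdot\xi=Z\cdot\bar\xi$. By Proposition \ref{prop:solutions}, we have $2\langle u,i\FF\rangle=iw_cf_c$, so $\eta=i\eta_{ab}\theta^a\wedge\bar\theta^b$ with
\[
\eta_{ab}=\bar Z_b\xi_a+Z_a\bar\xi_b+\eps_{abc}w_c,\qquad\Lambda\eta=2Z\cdot\bar\xi.
\]
The square of a form $ig_{ab}\theta^a\wedge\bar\theta^b$ is $2g^{\#}_{ab}\nu_a\wedge\bar\nu_b$, where $g^\#$ is the cofactor matrix, and the corresponding norm of $\Omega$ is $(\det g)^{-1/2}$. Differentiating at the identity matrix gives
\[
S\eta=2m_{ab}\,\nu_a\wedge\bar\nu_b,\qquad m_{ab}=(Z\cdot\bar\xi)\,\delta_{ab}-\eta_{ba}.
\]
The forms $\nu_a$ are closed, so \eqref{eq:lin2} gives $Z_am_{ab}=0$. Since $[Z_a,Z_b]\bar\xi_a=(Z\times\bar\xi)_b$, this is the equation
\begin{equation}\label{eq:xi}
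\Delta\xi+Z\times(\bar\xi+w)=0.
\end{equation}

We turn to the $\fa_0$-component of \eqref{eq:lin3}. We have $\theta^a\wedge\bar\theta^b\wedge\nu_c\wedge\bar\nu_d=\delta_{ac}\delta_{bd}\,\Omega\wedge\bar\Omega$, and $[\rho_a,\cdot\,]$ acts on $w$ as $j_a$. Hence the coefficients of $2\rho_c\,\Omega\wedge\bar\Omega$ in $\delbar\del u_0\wedge\Theta$ and in $\FF\wedge S\eta$ are, respectively,
\begin{align*}
\big((\bar Z_a+j_a)(Z_a+j_a)w\big)_c&=(\Delta w+Z\times w+\bar Z\times w-2w)_c,\\
\eps_{abc}m_{ab}=\eps_{abc}\eta_{ab}&=(Z\times\bar\xi-\bar Z\times\xi+2w)_c.
\end{align*}
The terms of order zero cancel, and we obtain
\begin{equation}\label{eq:w}
\Delta w+Z\times(\bar\xi+w)-\bar Z\times(\xi-w)=0.
\end{equation}

Put $p=\bar\xi+w$, so that $\bar p=\xi-w$. The conjugate of \eqref{eq:xi} is $\Delta\bar\xi+\bar Z\times\bar p=0$. Adding it to \eqref{eq:w} gives $\Delta p+Z\times p=0$, and so $p=0$ by Lemma \ref{lem:liouville}. Then \eqref{eq:xi} shows that $\xi$ is constant. Thus $\xi=0$ and $w=0$.
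\end{proof}

\begin{theorem}\label{thm:inf}
Under the hypotheses for rigidity in Theorem \ref{thm:main}, the solutions are infinitesimally rigid.
\end{theorem}

\begin{proof}
Let $(\dot\Omega,\dot\omega,\dot\AA)$ solve the linearised system. The form $\dot\Omega$ is closed and has type $(3,0)+(2,1)$. By Corollary \ref{cor:vanish}(2), its $(2,1)$-part is $\delbar\iota_v\Omega$ for some vector field $v$. After subtracting the deformation induced by $v$, the form $\dot\Omega$ is a constant multiple of $\Omega$, so we may assume that $\dot\Omega=0$.

Then $\eta=\dot\omega$ has type $(1,1)$ and $\dot\AA^{0,1}$ is $\delbar$-closed. By Corollary \ref{cor:ad}, after an infinitesimal gauge transformation, $\dot\AA=\frac12(\del u-\delbar u)$ for a section $u$ of $i\fa$. By \eqref{eq:lin1} and Corollary \ref{cor:vanish}(4), we have $\eta=\eta(d\chi,u)$ with $d^*\chi=0$. Propositions \ref{prop:elliptic} and \ref{prop:kernel} now give $\chi=0$ and $u\in\fz$. Hence $\eta=0$ and $\dot\AA=0$.
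\end{proof}

\section{The local moduli space}

We now pass to the nonlinear problem and prove Theorems \ref{thm:main} and \ref{thm:char}. Fix one of the solutions in Proposition \ref{prop:solutions} and a large integer $k$. We write $C^k$ for the H\"older space $C^{k,1/2}$.

\subsection{Solving for the metrics}
For an $\fa_\C$-valued $(0,1)$-form $\mu$ and a section $u$ of $i\fa$, let $\AA_{\mu,u}$ be the unitary connection whose $(0,1)$-part is $e^{u/2}\circ(\delbar+\mu)\circ e^{-u/2}$. Let $\Pi$ be the $L^2$ projection onto $\fz^\perp$.

\begin{prop}\label{prop:ift}
Let $\mu$ be small in $C^{k+1}$, with $\delbar+\mu$ integrable. There is exactly one pair $(\omega',u)$ near $(\omega,0)$ in $C^k\times C^{k+1}$, with $u\perp\fz$, such that $(\Omega,\omega',\AA_{\mu,u})$ satisfies \eqref{eq:bal}, \eqref{eq:anomaly} and the projection by $\Pi$ of the Hermitian Yang--Mills equation. It depends continuously on $\mu$.
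\end{prop}

\begin{proof}
We use Corollary \ref{cor:vanish}(4), together with Hodge theory for the elliptic Bott--Chern and Aeppli Laplacians \cite{Sch07}. This gives an operator $\cG$ from real $4$-forms to real $(1,1)$-forms, which gains two derivatives and satisfies $i\del\delbar\,\cG\Psi=\Psi$ whenever $\Psi$ is closed and of type $(2,2)$. It also shows that $\chi\mapsto(d\chi)^{1,1}$ maps the co-closed $1$-forms of class $C^{k+1}$ onto the $\del\delbar$-closed real $(1,1)$-forms of class $C^k$. This map is injective, by Proposition \ref{prop:kernel} with $u=0$, so it has a bounded inverse.

Let $\FF'$ be the curvature of $\AA_{\mu,u}$ and put $\Theta'=|\Omega|_{\omega'}\omega'^2$. Let $\Psi'$ be the right-hand side of \eqref{eq:anomaly} for $(\omega',\AA_{\mu,u})$, and let $\Psi=i\del\delbar\omega$. For any small $\mu$, integrable or not, define
\[
\cF_\mu(\omega',\chi,u)=\Big(\omega'-\omega-\cG(\Psi'-\Psi)-(d\chi)^{1,1},\ \ d\Theta',\ \ \Pi(i\FF'\wedge\Theta')\Big).
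\]
The domain consists of triples in $C^k\times C^{k+1}\times C^{k+1}$ with $d^*\chi=0$ and $u\perp\fz$. The target consists of triples in $C^k\times C^{k-1}\times C^{k-1}$ whose second entry is exact and whose third is orthogonal to $\fz$. In both versions of the system $\Psi'$ has class at least $C^{k-2}$, so $\cF$ is a smooth map of Banach spaces. If $\mu$ is integrable, then $\Psi'$ is closed and of type $(2,2)$. By the first paragraph, \eqref{eq:anomaly} then holds exactly when the first entry of $\cF_\mu$ vanishes for some $\chi$, and this $\chi$ is unique and small. It therefore suffices to show that the derivative of $\cF_0$ at $(\omega,0,0)$ is invertible.

The form $2\langle u,i\FF\rangle-\cG(2i\del\delbar\langle u,i\FF\rangle)$ is $\del\delbar$-closed, so it equals $(d\chi_u)^{1,1}$, where $u\mapsto\chi_u$ is bounded and linear. With $\tilde\chi=\chi-\chi_u$, the derivative is
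\[
(\eta,\chi,u)\longmapsto\Big(\eta-\eta(d\tilde\chi,u),\ \ dS\eta,\ \ \Pi(i\delbar\del u\wedge\Theta+i\FF\wedge S\eta)\Big).
\]
We use the first entry to eliminate $\eta$. By \eqref{eq:B}, what remains is the operator $\cP$ acting on $(\tilde\chi,u)$, up to invertible pointwise identifications. By Propositions \ref{prop:elliptic} and \ref{prop:kernel}, $\cP$ is invertible on the orthogonal complement of $0\oplus\fz$. Testing against $(df,0)$ shows that co-closed $1$-forms correspond under $\cP$ to exact $5$-forms. Hence the derivative is invertible, and the implicit function theorem applies.
\end{proof}

\subsection{Isolated solutions}
We recall two standard results of Kuranishi theory \cite{Kur65}, \cite[Chapter VII]{Kob87}. Here ``close'' in the conclusions refers to any fixed finite number of derivatives.
\begin{itemize}
\item[(K1)] If $H^1(T^{1,0}X)=0$, every complex structure sufficiently close to that of $X$ is carried to it by a diffeomorphism close to the identity.
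\item[(K2)] Every integrable Dolbeault operator sufficiently close to $\delbar$ is carried, by a complex gauge transformation close to the identity, to $\delbar+\mu$ with $\mu$ in the Kuranishi space $\cK$. This is the set of small integrable $\mu$ with $\delbar^*\mu=0$, and its elements are smooth. If $H^1(\fa_\C)=0$, then $\cK=\{0\}$. For a simple vector bundle, $\cK$ is a neighbourhood of that bundle in the moduli space of simple holomorphic structures.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:solutions}, Corollary \ref{cor:ad} and Theorem \ref{thm:inf}, it remains to show that the solutions are isolated. Let $(\Omega',\omega',\AA')$ be a nearby solution. By (K1) and Corollary \ref{cor:vanish}(2), we may assume that it has the same complex structure. After multiplying by a constant, $\Omega'=\Omega$. By (K2) and Corollary \ref{cor:ad}, the $(0,1)$-part of $\AA'$ is $g\circ\delbar\circ g^{-1}$ for some $g$ close to the identity.

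By the inverse function theorem, $g=g_1e^{u/2}e^z$ with $g_1$ unitary, $z\in\fz$ and $u\perp\fz$ small. Since $e^z$ commutes with $\delbar$, the connection $\AA'$ is gauge equivalent to $\AA_{0,u}$. The uniqueness in Proposition \ref{prop:ift} gives $\omega'=\omega$ and $u=0$.
\end{proof}

\subsection{Character varieties}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Since $\sigma$ is irreducible, $E_\sigma$ is simple and $\fz=0$. Since $H^1(\End_0W_1)=0$, the space $\cK$ is the Kuranishi space of $E_\sigma$ with fixed determinant. For each $\mu\in\cK$, Proposition \ref{prop:ift} gives a solution $s_\mu$ of the full system. By (K1), (K2) and the argument just given, every solution near $s_\sigma$ is equivalent to some $s_\mu$.

These solutions are smooth. Indeed, if $\chi$ and $u$ have class $C^l$, then $\cG\Psi'$ has class $C^l$ and $\omega'$ has class $C^{l-1}$. The equations $d\Theta'=0$ and $d^*\chi=0$ form an elliptic system for $\chi$, and $\FF'\wedge\Theta'=0$ is elliptic for $u$. Their coefficients and lower order terms have class $C^{l-1}$, so $\chi$ and $u$ have class $C^{l+1}$.

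It remains to identify $\cK$. Let $E_\mu$ be the holomorphic bundle defined by $\mu$. By Corollary \ref{cor:vanish}(2) and semicontinuity, after shrinking $\cK$,
\[
H^1(\Omega^1_X\otimes\End_0E_\mu)=H^0(\Omega^1_X\otimes\End_0E_\mu)=H^0(\Omega^2_X\otimes\End_0E_\mu)=0.
\]
The first vanishing shows that $E_\mu$ has a holomorphic $\SL(r,\C)$-connection, the second that this connection is unique, and the third that it is flat. It depends continuously on $\mu$, being the solution of an inhomogeneous equation for an injective, overdetermined elliptic operator. Its holonomy is close to $\sigma$. So it is trivial on the finite group $\Phi$, and defines a representation $\tau(\mu)$ of $\Gamma$.

Conversely, a representation near $\sigma$ is the holonomy of a flat connection near $A$. The $(0,1)$-part of this connection determines a point of $\cK$ by (K2), and conjugate representations determine the same point. The two constructions are continuous and mutually inverse, so $\cK$ is homeomorphic to a neighbourhood $U$ of $[\sigma]$ in the character variety.

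Finally, an equivalence between $s_\mu$ and $s_{\mu'}$ is holomorphic, so it matches the unique holomorphic connections of $E_\mu$ and $E_{\mu'}$. If it is isotopic to the identity on $X$, then $\tau(\mu)$ and $\tau(\mu')$ are conjugate.
\end{proof}

\section{Flux quantisation}

In this section we impose the global form of the anomaly condition and prove Theorem \ref{thm:flux}.

\subsection{Chern--Simons classes}
A connection $D$ on a complex vector bundle, inducing the trivial connection on the determinant, has a Cheeger--Simons character $\hat c(D)$ refining the second Chern class \cite{ChS85}. It is a homomorphism from smooth $3$-cycles to $\C/\ZZ$. If $D$ is flat, then $\hat c(D)$ is a class in $H^3(X,\C/\ZZ)$, pulled back from the cohomology of the holonomy group, and
\begin{equation}\label{eq:cs}
\hat c(D+a)=\hat c(D)+\frac{1}{8\pi^2}\int\cs(a),\qquad\cs(a)=\tr\big(a\wedge Da+\tfrac23a\wedge a\wedge a\big).
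\end{equation}
For $E_8\times E_8$ and $\Spin(32)/\ZZ_2$ we use the usual normalisation, in which $\tr$ and $\hat c$ restrict to the above on special unitary subgroups of Dynkin index one.

\begin{definition}\label{def:flux}
The \emph{flux} of a solution is $H=\frac i2(\delbar-\del)\omega$, so that $dH=i\del\delbar\omega$. It is \emph{quantised} if, on every $3$-cycle,
\begin{equation}\label{eq:quant}
\hat c(\nabla)-\hat c(A)=\frac{1}{8\pi^2\alpha'}\int H\quad\text{in }\R/\ZZ.
\end{equation}
\end{definition}

This is the precise form of the relation $H=\alpha'(\mathrm{CS}(\nabla)-\mathrm{CS}(A))+dB$, with a multi-valued $B$-field. It is invariant under the rescaling of $(\omega,\alpha')$.

\begin{remark}
Imposing \eqref{eq:quant} does not evade Theorem \ref{thm:nogo}. That proof uses only deformations with $\dot\omega=\eta(\beta,u)$ and $\beta$ closed. For these, $2\langle\dot\AA\wedge\FF\rangle-\dot H=\frac i2d(\beta^{0,2}-\beta^{2,0})$ is exact, so they preserve \eqref{eq:quant} to first order.
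\end{remark}

\begin{lemma}\label{lem:flux}
Suppose that $M$ has an orientation-reversing isometry. If $\sigma:\Phi\to\SU(r)$ satisfies $c_2(\sigma)+c_2(\Ad|_\Phi)=0$ in $H^4(\Phi,\ZZ)$, then $s_\sigma$ has quantised flux.
\end{lemma}

\begin{proof}
Take $\alpha'=\frac14$, and put $\vartheta=\theta^aj_a$ and $\bar\vartheta=\bar\theta^aj_a$, so that $\nabla=d+\vartheta+\bar\vartheta$. The three connections
\[
D_0=d,\qquad D_1=d+\vartheta,\qquad D_2=d+\bar\vartheta
\]
on the smooth bundle $W_1$ are flat. The holonomy of $D_0$ is $\Ad|_\Phi$ and is trivial on $\Gamma$. The holonomies of $D_1$ and $D_2$ are $\Ad|_\Gamma$ and its complex conjugate, and are trivial on $\Phi$. Since $d\vartheta=-\vartheta\wedge\vartheta=-\nu_aj_a$, we have
\begin{align*}
\cs(\vartheta+\bar\vartheta)-\cs(\vartheta)-\cs(\bar\vartheta)&=\tr(\vartheta\wedge\vartheta\wedge\bar\vartheta+\vartheta\wedge\bar\vartheta\wedge\bar\vartheta)\\
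&=-2(\nu_a\wedge\bar\theta^a+\theta^a\wedge\bar\nu_a)=4H.
\end{align*}
By \eqref{eq:cs}, it follows that
\[
\hat c(\nabla)-\frac{1}{8\pi^2\alpha'}\int H=\hat c(D_1)+\hat c(D_2)-\hat c(D_0).
\]
The first two classes on the right are pulled back from $H^3(\Gamma,\C/\ZZ)=H^3(M,\C/\ZZ)$. An orientation-reversing isometry exchanges $\Ad|_\Gamma$ with its conjugate, and acts on this group by $-1$. So these two classes cancel, and \eqref{eq:quant} becomes $\hat c(A)+\hat c(D_0)=0$. This holds by hypothesis, because $H^3(\Phi,\C/\ZZ)\cong H^4(\Phi,\ZZ)$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
Let $\varphi$ be the defining representation of $\Phi\subset\SU(2)$ and put $c=c_2(\varphi)$. Then $120c=0$, since $|\Phi|=120$. The group $\Phi$ is perfect, so $c_2$ is additive on its representations, and
\[
c_2(\Sym^n\varphi)=\tfrac16n(n+1)(n+2)\,c.
\]
In particular $c_2(\Ad|_\Phi)=4c$. The virtual representation $\Sym^7\varphi-\Sym^5\varphi$ has character $g\mapsto\tr\varphi(g^7)$. As $7$ is prime to $120$, this is the character of a Galois conjugate $\varphi'$ of $\varphi$. Hence $c_2(\varphi')=(84-35)c=49c$. Put
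\[
\sigma=(\Sym^2\varphi'\oplus\Sym^4\varphi)\oplus\Sym^4\varphi:\ \Phi\longrightarrow\SU(8)\times\SU(5)\subset\SU(13).
\]
Then $c_2(\sigma)+4c=(196+20+20+4)c=240c=0$, so the flux is quantised by Lemma \ref{lem:flux}. The standard homomorphisms $\SU(8)\times\SU(5)\to E_8\times E_8$ and $\SU(13)\to\Spin(32)/\ZZ_2$ have index one. Composing $\sigma$ with either gives a solution with quantised flux, which is rigid by Theorem \ref{thm:main}(a).

For the last assertion, let $M_n$ be the $n$-fold cyclic cover of $S^3$ branched along the figure-eight knot. It is hyperbolic for $n\geq4$ \cite{HKM98}. The knot is amphichiral, so $M_n$ has an orientation-reversing diffeomorphism, and hence an orientation-reversing isometry by Mostow rigidity. The Alexander polynomial of the knot is $t^2-3t+1$. By Fox's formula, $H_1(M_n,\ZZ)$ is finite of order $t_0^n+t_0^{-n}-2$, where $t_0=\frac12(3+\sqrt5)$. Thus $b_1(M_n)=0$, and the manifolds $M_n\times\Sigma$ have pairwise distinct first homology groups.
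\end{proof}

\end{document}
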